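\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\U}{\mathcal U}
\newcommand{\Nat}{\mathbb N}
\newcommand{\One}{\mathbf 1}
\newcommand{\Pow}{\mathcal P}
\newcommand{\below}{\sqsubseteq}
\newcommand{\cret}{\mathrel{\lhd}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\el}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\List}{List}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Scott's \(D_\infty\) as a closure retract of a powerset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
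  We give a short proof of the theorem of de Jong and Escard\'o that, in
  constructive and predicative univalent foundations, Scott's \(D_\infty\) has a
  small compact basis and is therefore algebraic. The elements of \(D_\infty\)
  are the fixed points of one inflationary continuous map on the product of the
  stages \(D_n\). Iterating this map makes \(D_\infty\) the image of a
  continuous closure operator on the product, and hence on the powerset of a
  small type. The images of the finite subsets form the basis. The proof needs
  neither the theory of continuous dcpos nor the embeddings of the stages into
  the limit.
\end{abstract}

\section{Introduction}

Scott's model \(D_\infty\) of the untyped \(\lambda\)-calculus~\cite{Scott72} is
the limit of a tower of function spaces \(D_{n+1} = D_n^{D_n}\). De Jong and
Escard\'o constructed it in univalent foundations without excluded middle,
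choice or propositional resizing, and showed that it has a small compact
basis~\cite[Theorem~9.17]{dJE}. We prove the same theorem, under the same
assumptions, directly from the definitions.

\subsection{Constructivity and predicativity}

Two classical shortcuts are unavailable here. The first observes that each
\(D_n\) is finite, so that all its elements are compact. Constructively, \(D_0\)
is the poset of small propositions, and only the decidable ones are
compact~\cite[Example~4.5]{dJE}. The second obtains a closure operator with
image \(D_\infty\) by sending \(x : \prod_n D_n\) to the infimum of all elements
of \(D_\infty\) above \(x\). Predicatively, this is an infimum over a large
type, which we are not entitled to form.

\subsection{Contributions}

The closure operator can be built from below instead. The equation
\(\pi_n(x_{n+1}) = x_n\) that defines \(D_\infty\) amounts to the two
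inequalities
\[
  \pi_n(x_{n+1}) \below x_n
  \qquad\text{and}\qquad
  \varepsilon_n(x_n) \below x_{n+1}.
\]
Each bounds a coordinate of \(x\) from below by a continuous function of \(x\),
so an iteration indexed by \(\Nat\) enforces them all. Write \(D \cret E\) when
\(D\) is, up to isomorphism, the image of a continuous closure operator on
\(E\). We obtain
\[
  D_\infty \;\cret\; \textstyle\prod_n D_n \;\cret\;
  \Pow\bigl(\sum_n T_n\bigr),
  \qquad T_0 \defeq \One,\quad T_{n+1} \defeq \List(T_n) \times T_n,
\]
and read off a basis from the finite subsets on the right.

The proof in~\cite{dJE} glues together bases of the stages. It constructs
embeddings \(D_n \to D_\infty\), shows that they preserve the way-below relation
and approximate the identity, and uses the ind-completion to see that the glued
families are directed. A further lemma passes from these families to the whole
basis, and smallness comes from results on locally small continuous dcpos (see
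Lemmas~7.7 and~9.1, Proposition~6.13 and Theorem~9.4 there). The bases of the
stages require a separate development of step functions, their compactness and
their directification (Section~9.2 there).

We replace all of this by four short lemmas. The basis axioms are verified once,
in Lemma~\ref{lem:basis}. For exponentials and for the limit, we only have to
give two continuous maps and check one equation and one inequality.

\subsection{Related work}

The only earlier proof in this setting that we know of is that of~\cite{dJE},
which also appears in de Jong's thesis~\cite{thesis}. We take our definitions
from it, but rely on none of its results.

Our tools are classical. The description of algebraic lattices as images of
continuous closure operators on powersets can be found in
Scott~\cite[Section~5]{Scott76} and in~\cite[Corollary~I-4.14]{Gierz};
Lemma~\ref{lem:basis} is one half of it, with attention to size. The same
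section of~\cite{Scott76} treats function spaces by closure operators, and
generates a closure operator from a continuous map by a least fixed point.
Coding a function by pairs in \(\List(T) \times T\) is the idea of the graph
model of Plotkin and Scott, see~\cite{Scott76}. The retraction in
Lemma~\ref{lem:exp} is the usual formula for a left Kan extension, and can be
read as a supremum of the step functions of~\cite{dJE}. Our contribution is to
apply these tools to the equations defining \(D_\infty\), and to observe that
doing so settles the questions of size and constructivity along the way.

\subsection{Organisation}

\begin{description}
\item[\normalfont Sections~\ref{sec:foundations} and~\ref{sec:basic}:] The type
  theory, and the definitions needed to state the theorem.
\item[\normalfont Section~\ref{sec:closure}:] Closure retracts of powersets and
  their bases.
\item[\normalfont Section~\ref{sec:main}:] Exponentials and bilimits as closure
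  retracts of products, and the theorem.
\end{description}

\section{Foundations}\label{sec:foundations}

As in~\cite[Section~2]{dJE}, our setting is Martin-L\"of type theory with
universes, inductive types, function extensionality, propositional
extensionality and propositional truncation. Notation follows~\cite{HoTT}, and
``there exists'' is always truncated. We eliminate truncations only when proving
propositions.

A type is \emph{small} if it comes with an equivalence to a type in the first
universe \(\U_0\). We tacitly reindex families along such equivalences. Let
\(\Omega : \U_1\) be the type of propositions in \(\U_0\). The \emph{powerset}
of \(T : \U_0\) is \(\Pow(T) \defeq (T \to \Omega)\). It lives in \(\U_1\), but
each inclusion \(S \subseteq S'\) is a proposition in \(\U_0\), since it
quantifies only over \(T\). For \(l : \List(T)\), we write \(\el{l} : \Pow(T)\)
for the subset of those \(t\) for which there exists an entry of \(l\) equal
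to~\(t\).

\section{Basic domain theory}\label{sec:basic}

\subsection{Dcpos, products and exponentials}

A family \(\alpha : I \to D\) in a poset is \emph{directed} if there exists an
element of \(I\) and, for all \(i,j : I\), there exists \(k : I\) with
\(\alpha_i,\alpha_j \below \alpha_k\). A poset is a \emph{dcpo} if all directed
families with small index type have suprema \(\bigsqcup\alpha\). It is
\emph{sup-complete} if all families with small index type have suprema
\(\bigvee\alpha\). For example, \(\Pow(T)\) is sup-complete, with unions as
suprema. A map of dcpos is \emph{continuous} if it preserves small directed
suprema. Such a map is monotone.

The product \(\prod_i D_i\) of dcpos and the \emph{exponential} \(E^D\), which
consists of the continuous maps \(D \to E\), are ordered pointwise. Because
suprema commute with suprema,
\begin{equation}\label{eq:sup}
  \text{a pointwise supremum of a small family of continuous maps is
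    continuous.}
\end{equation}
So products and exponentials are dcpos with pointwise directed suprema, and a
map into either is continuous as soon as all its components are. Also by
\eqref{eq:sup}, if \(E\) is sup-complete, then so is \(E^D\).

\subsection{Small compact bases}

An element \(c\) of a dcpo is \emph{compact} if, for every small directed family
\(\alpha\) with \(c \below \bigsqcup\alpha\), there exists \(i\) with
\(c \below \alpha_i\).

\begin{definition}[Small compact basis; {\cite[Definition~7.10]{dJE}}]
  \label{def:basis}
  A \emph{small compact basis} of a dcpo \(D\) is a type \(B : \U_0\) with a map
  \(\beta : B \to D\) such that, for all \(b : B\) and \(x : D\),
  \begin{enumerate}[(i)]
  \item \(\beta(b)\) is compact;
  \item the restriction of \(\beta\) to \(\sum_{a : B}(\beta(a) \below x)\) is
    directed with supremum \(x\);
  \item the proposition \(\beta(b) \below x\) is small.
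  \end{enumerate}
\end{definition}

A dcpo is \emph{algebraic} if there exists a function assigning to each element
\(x\) a small directed family of compact elements with supremum \(x\). Given a
small compact basis, the families in (ii) provide such a function.

\subsection{Scott's \texorpdfstring{\(D_\infty\)}{D-infinity}}

\begin{definition}[Tower, bilimit]
  A \emph{tower} is a sequence of dcpos \(D_n\) with continuous maps
  \(\varepsilon_n : D_n \to D_{n+1}\) and \(\pi_n : D_{n+1} \to D_n\) such that
  \(\pi_n\varepsilon_n = \id\) and \(\varepsilon_n\pi_n \below \id\). Its
  \emph{bilimit} is the subposet
  \[
    D_\infty \defeq \bigl\{\, x : \textstyle\prod_n D_n \bigm|
    \pi_n(x_{n+1}) = x_n \text{ for all } n \,\bigr\}.
  \]
\end{definition}

Since each \(\pi_n\) is continuous, \(D_\infty\) is a dcpo whose directed
suprema are those of the product.

\begin{definition}[Scott's \(D_\infty\)]
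  \emph{Scott's \(D_\infty\)} is the bilimit of the tower with
  \(D_0 \defeq \Omega\), ordered by implication, \(D_{n+1} \defeq D_n^{D_n}\),
  and
  \begin{align*}
    \varepsilon_0(x) &\defeq \lambda y.\,x, &
    \varepsilon_{n+1}(f) &\defeq \varepsilon_n \circ f \circ \pi_n, \\
    \pi_0(f) &\defeq f(\bot), &
    \pi_{n+1}(g) &\defeq \pi_n \circ g \circ \varepsilon_n .
  \end{align*}
\end{definition}

This is a tower by induction on \(n\). The maps are continuous because their
components are. We have \(\pi_0\varepsilon_0 = \id\) by definition and
\(\varepsilon_0\pi_0 \below \id\) because \(f(\bot) \below f(y)\). Finally,
\(\pi_{n+1}\varepsilon_{n+1}(f) = \pi_n\varepsilon_n f \pi_n\varepsilon_n = f\)
and
\(\varepsilon_{n+1}\pi_{n+1}(g) = \varepsilon_n\pi_n g\,\varepsilon_n\pi_n
\below g\). All the carriers, including that of \(D_\infty\), live in \(\U_1\).

\begin{remark}
  The definition in~\cite[Section~3.7]{dJE} differs only in presentation. It
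  starts from the lifting \(\sum_{P : \Omega}(P \to \One)\), whose first
  projection is an order isomorphism onto \(\Omega\). It also asks that \(x_m\)
  be sent to \(x_n\) by the composite projection for all \(n \le m\), which
  follows from the case \(m = n+1\) by induction.
\end{remark}

\section{Closure retracts of powersets}\label{sec:closure}

\begin{definition}[Closure retract, \(D \cret E\)]
  A dcpo \(D\) is a \emph{closure retract} of a dcpo \(E\), written
  \(D \cret E\), if we are given continuous maps \(s : D \to E\) and
  \(r : E \to D\) with
  \[
    r \circ s = \id \qquad\text{and}\qquad \id \below s \circ r .
  \]
\end{definition}

The maps are data, so using a family of closure retracts involves no choice.

\begin{lemma}\label{lem:formal}\leavevmode
  \begin{enumerate}[(i)]
  \item If \(D \cret E\) and \(E \cret F\), then \(D \cret F\).
  \item If \(I : \U_0\) and \(D_i \cret \Pow(T_i)\) with \(T_i : \U_0\) for each
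    \(i : I\), then \(\prod_i D_i \cret \Pow(\sum_i T_i)\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Given the pairs \((s,r)\) and \((s',r')\), take \((s's,rr')\). Then
  \(rr's's = \id\) and \(\id \below s'r' \below s'srr'\).
  (ii) Applying the given maps in each coordinate yields
  \(\prod_i D_i \cret \prod_i \Pow(T_i)\), and the latter poset is isomorphic to
  \(\Pow(\sum_i T_i)\) by currying.
\end{proof}

\begin{lemma}\label{lem:basis}
  If \(D \cret \Pow(T)\) with \(T : \U_0\), then the map
  \(\beta : \List(T) \to D\) given by \(\beta(l) \defeq r\el{l}\) is a small
  compact basis of \(D\).
\end{lemma}
\begin{proof}
  Applying \(s\) in one direction and \(r\) in the other, we find
  \begin{equation}\label{eq:adj}
    \beta(l) \below x \iff \el{l} \subseteq s(x).
  \end{equation}
  The right-hand side is a proposition in \(\U_0\), which gives condition (iii)
  of Definition~\ref{def:basis}.

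  The subsets \(\el{l}\) contained in \(s(x)\) form a small family. It is
  directed, by the empty list and concatenation, and its union is \(s(x)\), by
  the one-element lists. So its image under \(r\) is directed with supremum
  \(r(s(x)) = x\). By \eqref{eq:adj}, this is condition (ii).

  For (i), let \(\beta(l) \below \bigsqcup\alpha\) with \(\alpha\) small and
  directed. Then \(\el{l} \subseteq \bigcup_i s(\alpha_i)\), by \eqref{eq:adj}
  and continuity of \(s\). As the union is directed, induction on \(l\) shows
  that there exists \(i\) with \(\el{l} \subseteq s(\alpha_i)\), that is, with
  \(\beta(l) \below \alpha_i\).
\end{proof}

\section{Exponentials and bilimits}\label{sec:main}

We now show that both constructions that go into \(D_\infty\) are closure
retracts of products.

\subsection{Exponentials}

\begin{lemma}\label{lem:exp}
  If \(\beta : B \to D\) is a small compact basis and \(E\) is sup-complete,
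  then \(E^D \cret \prod_{b : B} E\).
\end{lemma}
\begin{proof}
  For \(f : E^D\) and \(h : B \to E\), put
  \[
    s(f) \defeq f \circ \beta
    \qquad\text{and}\qquad
    r(h)(x) \defeq \bigvee_{b : B,\ \beta(b) \below x} h(b).
  \]
  The supremum has a small index type by Definition~\ref{def:basis}(iii), and it
  is monotone in \(x\). If \(\beta(b) \below \bigsqcup\alpha\) with \(\alpha\)
  small and directed, then by compactness there exists \(i\) with
  \(\beta(b) \below \alpha_i\), and so \(h(b) \below r(h)(\alpha_i)\). Hence
  \(r(h)(\bigsqcup\alpha) \below \bigsqcup_i r(h)(\alpha_i)\), and \(r(h)\) is
  an element of \(E^D\).

  The components of \(s\) are evaluations and those of \(r\) are suprema of
  projections, so both maps are continuous, using \eqref{eq:sup}. We have
  \(r(s(f))(x) = f(x)\) by Definition~\ref{def:basis}(ii) and continuity of
  \(f\). And \(h(b) \below r(h)(\beta(b)) = s(r(h))(b)\), because
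  \(\beta(b) \below \beta(b)\).
\end{proof}

\subsection{Bilimits}

\begin{lemma}\label{lem:lim}
  For every tower of sup-complete dcpos, \(D_\infty \cret \prod_n D_n\).
\end{lemma}
\begin{proof}
  Define \(\Phi : \prod_n D_n \to \prod_n D_n\) by
  \[
    \Phi(x)_0 \defeq x_0 \vee \pi_0(x_1),
    \qquad
    \Phi(x)_{n+1} \defeq x_{n+1} \vee \pi_{n+1}(x_{n+2}) \vee \varepsilon_n(x_n).
  \]
  Then \(\Phi\) is continuous by \eqref{eq:sup}, and \(x \below \Phi(x)\).
  Moreover, \(\Phi(x) = x\) holds exactly when
  \[
    \pi_n(x_{n+1}) \below x_n
    \quad\text{and}\quad
    \varepsilon_n(x_n) \below x_{n+1}
    \qquad\text{for all } n.
  \]
  The second inequality is equivalent to \(x_n \below \pi_n(x_{n+1})\): apply
  \(\pi_n\) in one direction and \(\varepsilon_n\) in the other. So the fixed
  points of \(\Phi\) are precisely the elements of \(D_\infty\).

  The iterates \(\Phi^k(x)\) increase with \(k\), so we may put
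  \[
    r(x) \defeq \bigsqcup_{k : \Nat} \Phi^k(x).
  \]
  Since \(\Phi(r(x)) = \bigsqcup_k \Phi^{k+1}(x) = r(x)\), the map \(r\) takes
  values in \(D_\infty\), and it is continuous by \eqref{eq:sup}. We have
  \(x \below r(x)\) for every \(x\), with equality when \(x\) is a fixed point
  of \(\Phi\). Thus \(r\) and the inclusion \(s : D_\infty \to \prod_n D_n\) are
  as required.
\end{proof}

\begin{theorem}[de Jong and Escard\'o]\label{thm:main}
  We can construct a small compact basis of Scott's \(D_\infty\). In particular,
  \(D_\infty\) is algebraic.
\end{theorem}
\begin{proof}
  Every \(D_n\) is sup-complete, because \(\Omega\) is and exponentials inherit
  this property. Let \(T_0 \defeq \One\) and
  \(T_{n+1} \defeq \List(T_n) \times T_n\), all in \(\U_0\). We construct
  \(D_n \cret \Pow(T_n)\) by recursion on \(n\), starting from
  \(D_0 \cong \Pow(\One)\). Given \(D_n \cret \Pow(T_n)\),
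  Lemma~\ref{lem:basis} provides a small compact basis of \(D_n\) indexed by
  \(\List(T_n)\), so Lemmas~\ref{lem:exp} and~\ref{lem:formal} give
  \[
    D_{n+1} \;\cret\; \textstyle\prod_{l : \List(T_n)} D_n \;\cret\;
    \Pow(T_{n+1}).
  \]
  Now Lemmas~\ref{lem:lim} and~\ref{lem:formal} give
  \[
    D_\infty \;\cret\; \textstyle\prod_n D_n \;\cret\;
    \Pow\bigl(\sum_n T_n\bigr),
  \]
  and Lemma~\ref{lem:basis} yields a small compact basis
  \(\List(\sum_n T_n) \to D_\infty\).
\end{proof}

\section{Concluding remarks}

For sup-complete dcpos, nothing is lost by working with closure retracts of
powersets. If \(E\) is sup-complete with a small compact basis
\(\beta : B \to E\), put \(s(x) \defeq \{b \mid \beta(b) \below x\}\) and
\(r(S) \defeq \bigvee_{b \in S}\beta(b)\). Conditions (iii), (i) and (ii) of
Definition~\ref{def:basis} show, in turn, that \(s\) maps into \(\Pow(B)\), that
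it is continuous, and that \(rs = \id\). The map \(r\) sends unions to suprema,
and \(S \subseteq s(r(S))\). Hence \(E \cret \Pow(B)\).

It follows from Lemmas~\ref{lem:formal}, \ref{lem:basis} and~\ref{lem:exp} that
\(E^D\) has a small compact basis for every such \(E\) and every dcpo \(D\) with
a small compact basis, which recovers the closure result
of~\cite[Theorem~9.12]{dJE}. Likewise, by Lemma~\ref{lem:lim}, the bilimit of
any tower of sup-complete dcpos with small compact bases has one too. The
bilimit theorem~\cite[Theorem~9.4]{dJE} is more general, as it allows directed
diagrams, dcpos without joins and bases that are not compact. Scott's
\(D_\infty\) needs none of this generality, and we have not reproved it. Unlike
the development in~\cite{dJE}, our proof has not been checked in a proof
assistant.

\end{document}
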